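\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm,paralist}

\newcommand{\Spec}{\text{\it Spec}}
\newcommand{\Gal}{\text{\it Gal}}
\newcommand{\Hom}{\text{\it Hom}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\et}{\text{\it et}}
\newcommand{\lang}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\bf\boldmath A short proof of the $K(\pi,1)$-theorem for rings of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of A.~Schmidt says that $\Spec(\O_k)\sm S$ becomes a $K(\pi,1)$ for~$p$ after the removal of finitely many further primes, which may be taken from any set of density~$1$. We give a short proof. It consists of an induction with a long exact cohomology sequence and the construction of two characters of order~$p$. The theory of mild pro-$p$-groups is not used, and the tame and the mixed case are proved together.
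\end{abstract}

\section{Introduction}

Fix a prime number $p$. A connected noetherian scheme $Y$ is said to be a `$K(\pi,1)$ for~$p$' if the maximal pro-$p$ quotient $\pi_1(Y)(p)$ of its \'etale fundamental group computes its cohomology modulo $p$, that is, if the edge maps
\[
H^i(\pi_1(Y)(p),\F_p)\lang H^i_\et(Y,\F_p)
\]
of the Hochschild-Serre spectral sequence are bijective for all $i\geq 0$. The purpose of this paper is to give a simple proof of the following result of Schmidt.

\begin{theorem}\label{main}
Let $k$ be a number field with $\zeta_p\notin k$. For every finite set $S$ of primes of $k$ and every set $T$ of primes of Dirichlet density $1$, there is a finite set $T_1\subset T$ for which $\Spec(\O_k)\sm(S\cup T_1)$ is a $K(\pi,1)$ for $p$.
\end{theorem}

\noindent
{\bf Remarks.} 1. This is Theorem~1.1 of \cite{mixed}, where the class number of $k$ is also required to be prime to~$p$. We do not need that assumption.

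\smallskip\noindent
2. Schmidt later removed both assumptions for odd $p$ in \cite{marked}; for $p=2$ and $k$ totally imaginary see Labute and Min\'a\v{c} \cite{LM}. Our argument covers these cases as well, with the small change explained in Section~\ref{roots}.

\bigskip
For a set $\Sigma$ of primes, we write $k_\Sigma(p)$ for the maximal $p$-extension of $k$ unramified outside $\Sigma$, and $G_\Sigma(p)$ for its Galois group. The maximal $p$-extension of the completion $k_\p$ is denoted by $k_\p(p)$. We also recover the sharper statement \cite{mixed}, Theorem~1.2.

\begin{theorem}\label{local}
In Theorem~\ref{main} one can achieve in addition that
\smallskip
\begin{compactitem}
\item[\rm (i)] every $\p\in T_1$ has degree $1$ and satisfies $N(\p)\equiv 1\bmod p$,
\item[\rm (ii)] $(k_{S\cup T_1}(p))_\p=k_\p(p)$ for every $\p\in S\cup T_1$.
\end{compactitem}
\end{theorem}

The earlier proofs known to us all rest on Labute's theory of mild pro-$p$-groups \cite{La}. From a condition on cup-products (\cite{kpi1}, Theorem~5.5) one deduces that the initial forms of the relations of the Galois group are strongly free, and from this that the group has cohomological dimension~$2$. This is done with graded Lie algebras in \cite{La} and \cite{kpi1}, and with ordered monomials and Hilbert series in the work of Forr\'e \cite{Fo} and in the recent paper of Efrat \cite{Ef}. In \cite{mixed}, the mixed case is then derived from the tame case of \cite{kpi1} by an enlargement theorem involving free products of inertia groups. Mild groups and free products are also the tools of \cite{marked}.

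We keep the cup-product condition of Labute and Schmidt, but impose it on \'etale cohomology. The main observation is that it passes from each step to the next in the natural filtration of the module of functions on $\pi_1(Y)(p)$, and that the second cohomology of each step dies in the following one (Proposition~\ref{crit}). This gives the $K(\pi,1)$-property directly. No presentation of the group is chosen, and no separate comparison of group cohomology with \'etale cohomology is necessary. On the arithmetic side, two characters suffice to satisfy the condition, whatever $S$ is. The only results we quote are standard facts of class field theory and \'etale cohomology, and \v{C}ebotarev's density theorem.

\bigskip
Several other ingredients are taken from earlier work. The filtration is the augmentation filtration, which Positselski and Vishik \cite{PV} used to study Koszulity. Large sets and Lemma~\ref{large} go back to \v{S}afarevi\v{c} and Koch, and in the \'etale setting to \cite{kpi1}, \S\S3--4. Lemma~\ref{oneprime} is a variant of the theorem of Gras and Munnier (\cite{Gr}, V, 2.4.2). In the simplest case $k=\Q$, $S=\varnothing$, our auxiliary primes form one of Labute's circular sets of length four. That the number of auxiliary primes need not grow with $S$ was shown for tame $S$, by means of mild groups, by Forr\'e and G\"artner \cite{FG} for $k=\Q$, and by Feuerpfeil, Hamza and Lim \cite{FHL} for $\zeta_p\notin k$ under a splitting condition. Finally, the idea of obtaining Theorem~\ref{local}\,(ii) for $\p\in S$ from a Frobenius element of infinite order is Schmidt's (\cite{mixed}, Proposition~2.1). Everything we need from these sources is proved below.

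\section{Proof of Theorems~\ref{main} and \ref{local}}

The cohomology of a scheme or a field is \'etale cohomology, with coefficients $\F_p$ if none are indicated. We write $x\cdot y$ for the cup-product, and $P\cdot Q$ for the span of all products of elements of two subspaces $P$ and $Q$.

For a pro-$p$-group $G$, let $C(G)$ be the discrete $G$-module of locally constant functions $G\to\F_p$. Its {\it augmentation filtration} $0=M_0\subset M_1\subset\cdots$ is defined by
\[
M_{n+1}/M_n=(C(G)/M_n)^G.
\]
Thus $M_1=\F_p$. The union of the $M_n$ is $C(G)$, because every function lies in a finite submodule, on which $G$ acts unipotently. If $G=\pi_1(Y)(p)$, we regard discrete $G$-modules as sheaves on $Y$.

\begin{proposition}\label{crit}
Let $Y$ be a connected noetherian scheme with $H^i(Y)=0$ for $i\geq 3$, and put $G=\pi_1(Y)(p)$. Suppose that a subspace $V\subset H^1(Y)$ satisfies
\[
V\cdot V=0\qquad\text{and}\qquad H^1(Y)\cdot V=H^2(Y).
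\]
Then $H^i(Y,C(G))=0$ for all $i\geq 1$, and $Y$ is a $K(\pi,1)$ for $p$.
\end{proposition}

\begin{proof}
Let $\widetilde Y$ be the universal pro-$p$ covering of $Y$. Since cohomology commutes with filtered direct limits, we have
\[
H^i(\widetilde Y)=H^i(Y,C(G))=\varinjlim_n H^i(Y,M_n).
\]
By the Hochschild-Serre spectral sequence, the second assertion therefore follows from the first. The displayed group is zero for $i=1$, as $\widetilde Y$ has no connected cyclic covering of degree~$p$. It is zero for $i\geq 3$, as the quotients $M_{n+1}/M_n$ are direct sums of copies of $\F_p$. To treat $i=2$, we show by induction on $n\geq 1$ that
\[
H^2(Y,M_n)=H^1(Y,M_n)\cdot V, \leqno (*)_n
\]
and that the map $\iota\colon H^2(Y,M_n)\to H^2(Y,M_{n+1})$ is zero.

The equality $(*)_1$ holds by hypothesis. Assume $(*)_n$ and put $W=M_{n+1}/M_n$. The sequence $0\to M_n\to M_{n+1}\to W\to 0$ gives the exact sequence
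\begin{multline*}
H^1(Y,M_{n+1})\stackrel{\pi}{\lang} W\otimes H^1(Y)\stackrel{\partial}{\lang} H^2(Y,M_n)\\
\stackrel{\iota}{\lang} H^2(Y,M_{n+1})\stackrel{\pi}{\lang} W\otimes H^2(Y).
\end{multline*}
Here $\partial(w\otimes u)=\partial_0(w)\cdot u$, where $\partial_0\colon W\to H^1(Y,M_n)$ is the connecting map in degree zero. This map is surjective, because $W=H^0(Y,C(G)/M_n)$ and $H^1(Y,C(G))=0$. Hence $(*)_n$ says that $\partial$ maps $W\otimes V$ onto $H^2(Y,M_n)$. By exactness, $\iota$ is zero, $\pi$ is injective on $H^2(Y,M_{n+1})$, and
\[
W\otimes H^1(Y)=\pi\big(H^1(Y,M_{n+1})\big)+W\otimes V.
\]
Multiply this equality on the right by $V$. The two hypotheses on $V$ yield
\[
W\otimes H^2(Y)=\pi\big(H^1(Y,M_{n+1})\cdot V\big).
\]
As $\pi$ is injective on $H^2(Y,M_{n+1})$, this proves $(*)_{n+1}$.
\end{proof}

From now on, $k$ is a number field, totally imaginary if $p=2$, and $X=\Spec(\O_k)$. (In Theorem~\ref{main}, $p$ is necessarily odd.) Archimedean primes then play no role, and `prime' will mean nonarchimedean prime. We write $U_\p$ for the unit group of $k_\p$, and $A/p$ for the quotient of an abelian group $A$ by its $p$-th powers. For a finite set of primes $\Sigma$ put
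\[
E_\Sigma=\{a\in k^\times \mid v_\p(a)\equiv 0\bmod p\ \text{ for all }\p\notin\Sigma\}/k^{\times p}.
\]
This group is finite by the unit theorem and the finiteness of the class group. For $\p\notin\Sigma$ it maps to $U_\p/p\subset k_\p^\times/p$. We recall four standard facts; see \cite{NSW}, Chapters VII and VIII, and \cite{Mi}, II, \S\S1--2.

\medskip\noindent
(A) {\it Local classes.} We have $H^1(k_\p)=\Hom(k_\p^\times,\F_p)$. The unramified classes are those vanishing on $U_\p$, i.e.\ the multiples of $v_\p$, and the product of two of them is zero. If $\zeta_p\notin k_\p$, then $H^2(k_\p)=0$. Otherwise $H^2(k_\p)\cong\F_p$, and the cup-product on $H^1(k_\p)$ is nondegenerate. If $N(\p)\equiv 1\bmod p$, then $\zeta_p\in k_\p$ and $U_\p/p$ has order $p$. In this case $H^1(k_\p)$ is a plane, so a nonzero unramified class and a ramified class have nonzero product.

\medskip\noindent
(B) {\it Global characters.} Let characters $c_\p\colon k_\p^\times\to\F_p$ for $\p\in\Sigma$ and $c_\p\colon U_\p\to\F_p$ for $\p\notin\Sigma$ be given, almost all of them zero. If $\sum_\p c_\p(a)=0$ for all $a\in E_\Sigma$, then there is a $\chi\in H^1(k)$ whose local components $\chi_\p$ extend the $c_\p$. Indeed, let $C_k$ be the id\`ele class group. The kernel of the homomorphism of compact groups
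\[
\prod_{\p\in\Sigma}k_\p^\times/p\ \times\prod_{\p\notin\Sigma}U_\p/p\lang C_k/p
\]
is the image of $E_\Sigma$, and so $\sum c_\p$ extends to a character of $C_k/p$.

\medskip\noindent
(C) {\it The Hasse principle.} We have $H^i(k)=0$ for $i\geq 3$. The map $H^2(k)\to\bigoplus_\p H^2(k_\p)$ is injective. If $\zeta_p\in k$, its image consists of the families whose local invariants have sum zero. If $\zeta_p\notin k$, it is bijective. (Take the $p$-torsion of the exact sequence of Brauer groups for $k(\mu_p)$, tensor with $\Hom(\mu_p,\F_p)$ and pass to invariants under $\Gal(k(\mu_p)|k)$.)

\medskip\noindent
(D) {\it Excision.} The group $H^1(X\sm\Sigma)$ consists of the classes in $H^1(k)$ which are unramified outside $\Sigma$. The local cohomology groups are $H^2_\p(X)=\Hom(U_\p,\F_p)$, $H^3_\p(X)=H^2(k_\p)$, and zero in all other degrees. Passing to the limit over the nonempty open subschemes of $X\sm\Sigma$, we get $H^i(X\sm\Sigma)=0$ for $i\geq 4$ and the exact sequence
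\begin{multline*}
H^1(k)\lang\bigoplus_{\p\notin\Sigma}\Hom(U_\p,\F_p)\lang H^2(X\sm\Sigma)\\
\lang H^2(k)\lang\bigoplus_{\p\notin\Sigma}H^2(k_\p)\lang H^3(X\sm\Sigma)\lang 0.
\end{multline*}

\medskip
Let $S$ and $T$ be as in Theorem~\ref{main}. We replace $T$ by the set of those $\p\in T\sm S$ which have degree $1$ and satisfy $N(\p)\equiv 1\bmod p$. This takes care of Theorem~\ref{local}\,(i). Up to a set of density zero, $T$ still contains all primes which split completely in $k(\mu_p)$. So \v{C}ebotarev's theorem applies in the following form: if $L|k$ is a finite Galois extension containing $\mu_p$, then every element of $\Gal(L|k(\mu_p))$ is a Frobenius element for infinitely many primes in $T$. Taking for $L$ the composite of $k(\mu_p)$ and the Hilbert class field, we see that $T$ contains infinitely many principal primes.

Following \cite{kpi1}, we call a finite set of primes $B$ {\it large} if the map $E_\varnothing\to\prod_{\p\in B}U_\p/p$ is injective.

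\begin{lemma}\label{large}
There are large subsets of $T$ avoiding any given finite set. If $B$ is large, then the following hold.
\smallskip
\begin{compactitem}
\item[\rm (i)] For $\p\notin B$, every character $U_\p\to\F_p$ is induced by a class in $H^1(X\sm(B\cup\{\p\}))$.
\item[\rm (ii)] Let $\Sigma\supset B$ be finite and nonempty. Then $H^i(X\sm\Sigma)=0$ for $i\geq 3$, and
\[
H^2(X\sm\Sigma)\lang\bigoplus_{\p\in\Sigma}H^2(k_\p)
\]
is injective. It is bijective if $\zeta_p\notin k$. Otherwise its image consists of the families whose invariants have sum zero.
\end{compactitem}
\end{lemma}

\begin{proof}
An element $a\neq 1$ of $E_\varnothing$ is not a $p$-th power in $k(\mu_p)$, since $[k(\mu_p):k]$ is prime to $p$. Hence $a\notin k_\p^{\times p}$ for infinitely many $\p\in T$. Choosing one such prime for each $a$, we obtain a large set.

Let $B$ be large and let $c_\p$ be a character of $U_\p$, $\p\notin B$. The linear form $-c_\p$ on $E_\varnothing$ extends to $\prod_{\q\in B}U_\q/p$, so (i) follows from (B) with $\Sigma=\varnothing$. By (i), the first arrow in the sequence (D) is surjective for $\Sigma\supset B$. Thus $H^2(X\sm\Sigma)$ and $H^3(X\sm\Sigma)$ are the kernel and the cokernel of $H^2(k)\to\bigoplus_{\p\notin\Sigma}H^2(k_\p)$, and (ii) follows from (C).
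\end{proof}

We say that $\chi\in H^1(k)$ is {\it split} at $\p$ if $\chi_\p=0$, and {\it inert} at $\p$ if $\chi_\p$ is unramified and nonzero.

\begin{lemma}\label{oneprime}
Let $I$ and $J$ be disjoint finite sets of primes, where $I$ contains a principal prime. Then there are a prime $\q\in T\sm(I\cup J)$ and a class $\chi\in H^1(k)$ which is ramified exactly at $\q$, inert at all primes of $I$ and split at all primes of $J$. If $\zeta_p\notin k$, we can moreover choose $\q$ unramified, with any prescribed Frobenius element, in a given finite abelian $p$-extension $F|k$.
\end{lemma}

\begin{proof}
Put $\Sigma=I\cup J$ and consider the linear form
\[
f\colon E_\Sigma\lang\F_p,\qquad f(a)=\sum_{\p\in I}v_\p(a).
\]
It takes the value $1$ on a generator of a principal prime in $I$, so $f\neq 0$. Let $k'=k(\mu_p)$ and $L=k'(\sqrt[p]{E_\Sigma})$. As $E_\Sigma$ injects into $k'^\times/p$, Kummer theory provides a $\tau\in\Gal(L|k')$ with $\tau(\sqrt[p]{a})=\zeta_p^{f(a)}\sqrt[p]{a}$ for all $a\in E_\Sigma$. Choose $\q\in T\sm\Sigma$, unramified in $L$, with Frobenius element $\tau$. Then $a\in E_\Sigma$ is a $p$-th power in $k_\q$ if and only if $f(a)=0$. Hence there is a character $c_\q\neq 0$ of $U_\q/p$ which induces $-f$ on $E_\Sigma$. Now apply (B) to $c_\q$, to $c_\p=v_\p$ for $\p\in I$, and to $c_\p=0$ for all other $\p$.

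If $\zeta_p\notin k$, then $\Gal(k'|k)$ acts on $\Gal(L|k')=\Hom(E_\Sigma,\mu_p)$ through a nontrivial character, while it acts trivially on $\Gal(Fk'|k')=\Gal(F|k)$. Therefore $L\cap Fk'=k'$, and the two Frobenius conditions can be imposed simultaneously.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose disjoint finite sets $A,B\subset T$, each consisting of a large set and one additional prime which is principal. By Lemma~\ref{large}\,(i), applied to the additional primes, there are ramified classes
\[
\alpha\in H^1(X\sm A),\qquad \beta\in H^1(X\sm B).
\]
Two applications of Lemma~\ref{oneprime} give distinct primes $\q,\fr\in T\sm(A\cup B)$ and classes $\chi\in H^1(X\sm\{\q\})$, $\psi\in H^1(X\sm\{\fr\})$ with the local behaviour
\[
\begin{array}{c|cccc}
 & S\cup A & \q & B & \fr\\ \hline
\chi & \text{inert} & \text{ramified} & \text{split} & \text{split}\\
\psi & \text{split} & \text{split} & \text{inert} & \text{ramified}
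\end{array}
\]
and such that $\beta$ is inert at $\q$ and $\alpha$ is inert at $\fr$. Namely, we first take $I=S\cup A$, $J=B$ and require that $\beta$ be inert at $\q$. Then we take $I=B$, $J=S\cup A\cup\{\q\}$ and require that $\alpha$ be inert and $\chi$ be split at $\fr$. The last two conditions are compatible: $\alpha$ and $\chi$ ramify at disjoint nonempty sets of primes, so they are linearly independent.

Put $T_1=A\cup B\cup\{\q,\fr\}$ and $Y=X\sm(S\cup T_1)$, and let $V\subset H^1(Y)$ be spanned by $\chi$ and $\psi$. By Lemma~\ref{large}\,(ii), we have $H^i(Y)=0$ for $i\geq 3$ and
\[
H^2(Y)=\bigoplus_{\p\in S\cup T_1}H^2(k_\p).
\]
At every prime of $S\cup T_1$, one of $\chi$ and $\psi$ is split, so $\chi\cdot\psi=0$. Since $p$ is odd, we also have $\chi\cdot\chi=\psi\cdot\psi=0$. Thus $V\cdot V=0$.

We claim that $H^1(Y)\cdot V$ contains every summand $H^2(k_\p)$. By (A), the only nonzero component of $\beta\cdot\chi$ is the one at $\q$, and the only nonzero component of $\alpha\cdot\psi$ is the one at~$\fr$. This settles $\p=\q$ and $\p=\fr$. Let $\p\in S\cup A$ with $H^2(k_\p)\neq 0$, and choose $c\in H^1(k_\p)$ with $c\cdot\chi_\p\neq 0$. As $B$ is large, there is a $u\in H^1(X\sm(B\cup\{\p\}))$ such that $u_\p-c$ is unramified. Then $u\cdot\chi$ is nonzero at~$\p$. It is zero outside $\{\p,\q\}$, because there either $\chi$ is split or both factors are unramified. Having already dealt with $\q$, we obtain the claim for $\p$. For $\p\in B$ the same argument applies with $(A,\psi,\fr)$ in place of $(B,\chi,\q)$.

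Hence $H^1(Y)\cdot V=H^2(Y)$, and Proposition~\ref{crit} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Only (ii) remains to be shown. We keep $T_1$, $Y$ and $V$, and put $Z=X\sm T_1$. The verification just given also works for $Z$: one simply omits the primes of $S$. So Proposition~\ref{crit} applies to both $Y$ and $Z$. In particular, $G=G_{S\cup T_1}(p)$ and $\bar G=G_{T_1}(p)$ have cohomological dimension at most $2$, and are therefore torsion-free.

Let $\p\in T_1$. This prime ramifies in $k_{S\cup T_1}(p)$: for $\q$ and $\fr$ by construction, and for the others by Lemma~\ref{large}\,(i). We have
\[
\Gal(k_\p(p)|k_\p)=\langle\tau\rangle\rtimes\langle\sigma\rangle\cong\Z_p\rtimes\Z_p,\qquad \sigma\tau\sigma^{-1}=\tau^{N(\p)},
\]
where $\langle\tau\rangle$ is the inertia group (\cite{NSW}, VII, \S5). As $G$ is torsion-free, the kernel of the map from this group to $G$ meets the normal subgroup $\langle\tau\rangle$ trivially, and hence centralizes it. But $\langle\tau\rangle$ is its own centralizer, since $N(\p)$ is not a root of unity. So the kernel is trivial, which is (ii) for $\p$.

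For the primes in $S$, let $j\colon Y\to Z$ be the inclusion and let $\kappa(\p)$ denote the residue field. We have the exact sequence
\[
\bigoplus_{\p\in S}H^1(\kappa(\p),C(\bar G))\lang H^2(Z,j_!C(\bar G))\lang H^2(Z,C(\bar G)).
\]
The right hand group is zero by Proposition~\ref{crit}. By Shapiro's lemma, the summand on the left at $\p$ is $\varinjlim_K\bigoplus_{\fP|\p}H^1(\kappa(\fP))$, where $K$ runs through the finite Galois subextensions of $k_{T_1}(p)|k$ and $\fP$ through the primes of $K$ above $\p$. Since $\chi$ is inert at $\p$, the Frobenius element of $\p$ in $\bar G$ is nontrivial, hence of infinite order, and so this limit is zero. We conclude that $H^2(Z,j_!C(\bar G))=0$.

Let $H$ be the kernel of $G\to\bar G$. Coinduction from $H$ to $G$ is exact, commutes with direct limits, and takes $C(H)$ to $C(G)$ and $\F_p$ to $C(\bar G)$. Applied to the augmentation filtration of $C(H)$, it gives an exhaustive filtration of $C(G)$ whose successive quotients are direct sums of copies of $C(\bar G)$. Therefore $H^2(Z,j_!C(G))=0$ as well.

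For $\p\in S$, the sheaf $j_!C(G)$ has trivial cohomology on the henselization of $Z$ at~$\p$, so that $H^2_\p(Z,j_!C(G))=H^1(k_\p,C(G))$. Excision gives the exact sequence
\[
H^1(Y,C(G))\lang\bigoplus_{\p\in S}H^1(k_\p,C(G))\lang H^2(Z,j_!C(G)),
\]
whose outer terms vanish. Thus $\varinjlim_K\bigoplus_{\fP|\p}H^1(K_\fP)=H^1(k_\p,C(G))=0$, where $K$ now runs through the finite Galois subextensions of $k_{S\cup T_1}(p)|k$. Hence $(k_{S\cup T_1}(p))_\p$ has no cyclic extension of degree $p$, and so it equals $k_\p(p)$.
\end{proof}

\noindent
{\bf Remark:} A minimal large set has at most $d=\dim_{\F_p}E_\varnothing$ elements. So the proof gives $\#T_1\leq 2d+4$ for every $S$, including sets which contain primes dividing~$p$.

\section{Roots of unity}\label{roots}

If $\zeta_p\in k$, the last assertion of Lemma~\ref{oneprime} is not available. The reciprocity law takes its place, and we obtain the remaining cases mentioned in Remark~2 of the introduction.

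\begin{theorem}
Theorems~\ref{main} and \ref{local} also hold if $\zeta_p\in k$, provided that $k$ is totally imaginary when $p=2$.
\end{theorem}

\begin{proof}
Choose disjoint large sets $A,B\subset T$ and a principal prime $\fc\in T\sm(A\cup B)$. Lemma~\ref{oneprime} with $I=S\cup A\cup\{\fc\}$ and $J=B$ gives a prime $\q$ and a class~$\chi$. With $I=B\cup\{\fc\}$ and $J=S\cup A\cup\{\q\}$ it gives a prime $\fr$ and a class $\psi$. Put $T_1=A\cup B\cup\{\fc,\q,\fr\}$ and $Y=X\sm(S\cup T_1)$, and let $V$ be spanned by $\chi$ and $\psi$. By Lemma~\ref{large}\,(ii), $H^i(Y)=0$ for $i\geq 3$, and the local invariants identify $H^2(Y)$ with the space of vectors with coordinate sum zero in $\bigoplus_{\p\in S\cup T_1}\F_p\,e_\p$.

The product $\chi\cdot\chi$ vanishes outside $\q$, and the products $\chi\cdot\psi$ and $\psi\cdot\psi$ vanish outside $\fr$. A vector with sum zero and at most one nonzero coordinate is zero, so $V\cdot V=0$.

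For $\p\in S\cup A\cup\{\fc\}$ we find, as in the proof of Theorem~\ref{main}, a class $u\in H^1(X\sm(B\cup\{\p\}))$ such that $u\cdot\chi$ is nonzero at $\p$ and zero outside $\{\p,\q\}$. Hence $e_\p-e_\q\in H^1(Y)\cdot V$. In the same way, $e_\p-e_\fr\in H^1(Y)\cdot V$ for $\p\in B\cup\{\fc\}$. Since $\fc$ occurs in both lists, these vectors span $H^2(Y)$, and Proposition~\ref{crit} applies to $Y$. Omitting the primes of $S$, we see that it applies to $X\sm T_1$ too. The proof of Theorem~\ref{local} now carries over without change.
\end{proof}

\end{document}
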